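# Sharp Amplification of Sensitivity Analyses with Many Unmeasured Confounders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensitivity analysis usually treats everything that was not measured as a single confounder, although the realistic worry is many omitted variables of modest strength. We bound the joint effect of any number of confounders, given only how much each one adds to predicting treatment and outcome. The confounders may be dependent and may act nonlinearly, and the outcome distribution is arbitrary. The bound shifts the observed outcome distribution on the probit scale by an amount given by a scalar recursion. It is attained exactly when strengths are measured by slopes. When they are measured by ranges, as in the marginal sensitivity model, it is attained up to an error that vanishes with the largest treatment strength. The result is a nonparametric amplification: the worst-case shift is total imbalance times a multiple correlation, whatever the number of confounders. We also show how to compute confidence limits with balancing weights.

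## 1 Introduction

An observational study is credible to the extent that the variables it omits could not explain its finding. Consider the study of fish consumption and blood mercury analyzed by Soriano, Ben-Michael, Bickel, Feller and Pimentel (2021). Its conclusion survives until hidden confounding changes the odds of treatment by a factor of about 5.5. A critic may grant that no single omitted variable is that strong, and point out that ten variables with a factor of 1.2 each multiply to more than 5.5. To answer, one needs to know how the strengths of separate confounders combine, and how their links to the outcome limit the damage.

Soriano et al. address interpretation through an *amplification*, which restates one sensitivity parameter in terms of two (Rosenbaum and Silber, 2009). Under a working model that is linear in one confounder, they write the bias as the confounder's imbalance times its outcome coefficient, and they compare both factors with observed covariates. This paper asks what survives of that formula without the working model and with many confounders.

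The product form survives on the probit scale. Within a covariate stratum, let $p$ be the probability that $Y(1)>y$ among treated units and $q$ the same probability among controls. We prove that

$$|\Phi^{-1}(q)-\Phi^{-1}(p)|\le (A+\eta/2)\,R .$$

Here $A$ is the root sum of squares of the treatment strengths, $R$ combines the outcome strengths like a multiple correlation, and $\eta$ is at most the largest treatment strength. The value $AR$ cannot be improved for any outcome distribution. We also give a finer bound that uses the individual strengths, and show that it is sharp for all thresholds and both treatment arms at once. In particular, the linear Gaussian model is the least favorable member of a large nonparametric class.

Existing nonparametric analyses treat the hidden variables as one block. This holds for the sharp bounds in the marginal sensitivity model (Dorn and Guo, 2023; Dorn, Guo and Kallus, 2021) and for its average-case relatives (Huang and Pimentel, 2022; Jin, Ren and Zhou, 2022; Zhang and Zhao, 2022). It also holds for bounds that restrict the outcome association (Ding and VanderWeele, 2016; Zhang, Xu and Tan, 2025). The $R^2$ bounds of Cinelli and Hazlett (2020) and Chernozhukov et al. (2021) have a product form, but they concern means and can leave the range of a bounded outcome. The accumulation of several confounders has been studied within parametric models (Fewell, Davey Smith and Sterne, 2007; Groenwold et al., 2016).

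The closest mathematical work is in differential privacy, where bounded likelihood ratios are known to compose toward a Gaussian shift (Kairouz, Oh and Viswanath, 2015; Dong, Durfee and Rogers, 2020; Dong, Roth and Su, 2022). When the outcome association is unrestricted, our Gaussian limit is theirs. The new elements are the joint composition of treatment and outcome strengths, a Gaussian bound for discrete confounders that holds for every finite number of them with no additive error, and the matching constructions.

## 2 Background, notation, and review

### 2.1 Setup and review of sensitivity models

We observe independent copies of $(X,Z,Y)$, with covariates $X$, binary treatment $Z$ and real outcome $Y=Y(Z)$. We focus on $\mu_1=E[Y(1)]$, since $\mu_0=E[Y(0)]$ is symmetric. The unmeasured confounders $U_1,\dots,U_K$ take values in arbitrary standard Borel spaces. For $0\le k\le K$, write

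$$\pi_k=P(Z=1\mid X,U_{1:k}),$$

$$p_k(y)=P(Y(1)>y\mid X,U_{1:k},Z=1),\qquad q_k(y)=P(Y(1)>y\mid X,U_{1:k},Z=0).$$

The data identify $p_0$, and the task is to bound $q_0$.

**Assumption 1 (Latent ignorability).** $(Y(0),Y(1))$ is independent of $Z$ given $(X,U_{1:K})$, and $0<\pi_K<1$.

The marginal sensitivity model (Tan, 2006; Zhao, Small and Bhattacharya, 2019) requires $|\operatorname{logit}\pi_K-\operatorname{logit}\pi_0|\le\log\Lambda$. The model of Rosenbaum (2002) requires that $\operatorname{logit}\pi_K$ vary by at most $\log\Gamma$ given $X$. We impose restrictions of this kind on one confounder at a time.

### 2.2 The strength of a confounder

Let $G$ denote a standard normal variable, with distribution function $\Phi$ and density $\varphi$. A random variable has

- *range spread* at most $a$ if it lies in an interval of length $2a$;
- *normal spread* at most $a$ if it is distributed as $w(G)$ for a nondecreasing, $a$-Lipschitz function $w$.

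The second condition says that its normal quantile plot has slope at most $a$. Both notions are unchanged by shifts and sign changes. They equal the standard deviation for a symmetric binary variable and a normal variable, respectively. A spread of at most $\infty$ is no restriction.

**Assumption 2 (Strengths).** Each $U_k$ is labeled *bounded* or *smooth* and has strengths $a_k\in[0,\infty)$ and $b_k\in[0,\infty]$. Conditionally on $(X,U_{1:k-1},Z=1)$:

1. $\operatorname{logit}\pi_k$ has spread at most $a_k$;
2. for every $y$ with $0<p_{k-1}(y)<1$, the score $\Phi^{-1}(p_k(y))$ has spread at most $b_k$.

Spread means range spread for a bounded confounder and normal spread for a smooth one.

Thus $a_k$ and $b_k$ measure what $U_k$ adds to the variables listed before it. The assumption need only hold for one ordering. A confounder that satisfies the marginal sensitivity model with parameter $\Lambda_k$, given its predecessors, is bounded with $a_k=\log\Lambda_k$. Under Rosenbaum's model, $a_k=\frac12\log\Gamma_k$. Nothing further is assumed about dependence, linearity or interactions.

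## 3 Sensitivity analysis with many confounders

Define the probit shift

$$V_m(p)=\Phi\{\Phi^{-1}(p)+m\},\qquad V_m(0)=0,\quad V_m(1)=1,$$

known in actuarial science as the transform of Wang (2000). It is increasing in $p$ and $m$, and concave in $p$ when $m\ge0$. To confounder $k$ attach the map

$$
T_k(m)=\begin{cases}
\displaystyle\sup_{0\le c\le b_k}\ \frac{a_kc+m}{\sqrt{1+c^2}}, & U_k\text{ smooth},\\[3mm]
\displaystyle\max_{0\le c\le \min(b_k,\sqrt2)}\ \{a_kc+m(1-c^2/2)\}, & U_k\text{ bounded}.
\end{cases}\tag{1}
$$

In both cases the best $c$ is the smaller of $a_k/m$ and the upper limit, with $a_k/0=\infty$. Set

$$m_K=0,\qquad m_{k-1}=T_k(m_k),\qquad m=m_0.\tag{2}$$

**Theorem 1 (Bound).** Under Assumptions 1 and 2, almost surely,

$$V_{-m}\{p_0(y)\}\le q_0(y)\le V_m\{p_0(y)\}\quad\text{for all }y.\tag{3}$$

The two terms in (1) describe a trade-off. A confounder that predicts the outcome with strength $c$ contributes a bias of about $a_kc$. It also uses up outcome variation, which discounts the bias that all later confounders can produce.

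Let $Q_1(\cdot\mid x)$ be the quantile function of $Y$ given $X=x$ and $Z=1$. With $G$ independent of the data, put

$$\psi_1(m)=E\big[ZY+(1-Z)\,Q_1\{\Phi(G+m)\mid X\}\big].$$

Since $V_m\{p_0(\cdot)\}$ is the conditional survival function of $Q_1\{\Phi(G+m)\mid X\}$, Theorem 1 gives $\psi_1(-m)\le\mu_1\le\psi_1(m)$ whenever these means exist. If Assumption 2 also holds with the arms exchanged, and $\psi_0$ is defined symmetrically, then

$$\psi_1(-m)-\psi_0(m)\le\mu_1-\mu_0\le\psi_1(m)-\psi_0(-m).\tag{4}$$

**Theorem 2 (Sharpness).** Fix any observed distribution with $0<\pi_0<1$. Fix any labels and strengths, with $b_k<\infty$ for the smooth confounders. Let $\eta$ be the largest $a_k$ among the bounded confounders, and zero if there are none. Suppose that $\eta\le1$ and $m\le M$.

There is a full-data distribution that reproduces the observed one, satisfies Assumptions 1 and 2 in both arms, and has

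$$0\le V_m\{p_0(y)\}-q_0(y)\le C_M\,\eta\log(e/\eta)\quad\text{for all covariate values and all }y.$$

Under the same distribution, the conditional survival function of $Y(0)$ among the treated is within the same distance of its lower bound. The constant $C_M$ depends only on $M$, and the error is zero when $\eta=0$. The bounded confounders can be taken binary, each satisfying the marginal sensitivity model with $\Lambda_k=e^{a_k}$. A second distribution does the same for the opposite bounds.

For smooth confounders, therefore, both endpoints of (4) are attained for every $K$. In general, for outcomes in $[0,1]$, they are attained to within $C_M\eta\log(e/\eta)$, uniformly in $K$. Smooth confounders with $b_k=\infty$ are covered by taking limits.

Treating the confounders as a block can lose everything. If $a_k=A/\sqrt K$, the binary confounders of Theorem 2 satisfy the marginal sensitivity model jointly only with $\Lambda=e^{A\sqrt K}$. Its interval tends to the no-assumption interval as $K$ grows. The shift in (3) is at most $A+A/(2\sqrt K)$, by the next theorem.

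## 4 Amplification, calibration, and balancing weights

### 4.1 Two parameters suffice

An analyst will rarely know $K$ or the individual strengths. Define the partial correlations

$$\rho_k=\frac{b_k}{\sqrt{1+b_k^2}}\ \text{ for smooth }U_k,\qquad \rho_k=\min(b_k,1)\ \text{ for bounded }U_k,$$

with $\rho_k=1$ when $b_k=\infty$.

**Theorem 3 (Amplification).** Suppose that Assumptions 1 and 2 hold, where $a_k$ and $b_k$ may now depend on $(X,U_{1:k-1})$. Suppose that, for constants $A,\eta\ge0$ and $R\in[0,1]$, almost surely

$$\sum_k a_k^2\le A^2,\qquad 1-\prod_k(1-\rho_k^2)\le R^2,\qquad a_k\le\eta\ \text{ for every bounded }U_k.$$

Then (3) holds with $m=(A+\eta/2)R$.

For $R<1$ and any observed distribution, a single smooth confounder attains the shift $AR$. Binary confounders alone approach it, uniformly in $y$, with $\eta\to0$.

For smooth confounders, all pairs $(A,R)$ on the hyperbola $AR=m$ thus give the same sharp bounds. This is an amplification in the sense of Rosenbaum and Silber. For many weak binary confounders the same hyperbola holds in the limit.

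To recover the formula of Soriano et al., take one confounder that is $N(0,1)$ among the treated and $N(\delta,1)$ among controls. Let $Y(1)=f(X)+\beta U+\sigma\epsilon$ with standard normal $\epsilon$. Then $A=|\delta|$ and $R=|\beta|/\sqrt{\beta^2+\sigma^2}$. A shift of $AR$ outcome standard deviations is a gap of $|\delta\beta|$ between the arms. Parametric analyses based on one normal or binary confounder have a long history (Rosenbaum and Rubin, 1983; Imbens, 2003). Theorem 3 identifies a nonparametric class for which the Gaussian calculation is the exact worst case.

### 4.2 Calibration

The strengths in Assumption 2 do not condition on variables that come later in the list. The strengths of an observed covariate, given the other observed covariates, are therefore identified even under hidden confounding, and can serve as benchmarks. Whether the hidden variables are comparable remains a substantive judgment.

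For independent confounders, one can also use coefficients that hold all other variables fixed.

**Proposition 1.** Suppose that $U_1,\dots,U_K$ are independent given $(X,Z=1)$. Assumption 2 holds if each $U_k$ satisfies the condition for its label:

- *Bounded:* changing $u_k$ alone changes $\operatorname{logit}\pi_K$ by at most $2a_k$ and each $\Phi^{-1}(p_K(y))$ by at most $2b_k$.
- *Smooth:* $U_k$ is a standard normal vector given $(X,Z=1)$, and these functions are $a_k$-Lipschitz and $b_k$-Lipschitz in $u_k$.

### 4.3 Confidence limits with balancing weights

Let $Y\in[0,1]$. We adapt the transformed-outcome idea of Dorn, Guo and Kallus (2021). Let $s=s(X,y)$ be any bounded guess for $\Phi^{-1}(p_0(y))$, fixed in advance or fitted on a separate sample. Define

$$\tilde Y=\int_0^1\Big[\Phi(s+m)+e^{-ms-m^2/2}\{\mathbf 1(Y>y)-\Phi(s)\}\Big]dy,\qquad g(x)=E[\tilde Y\mid X=x,Z=1].$$

Let $\hat\gamma_i$ be any weights computed from the covariates and treatments, for example those of Zubizarreta (2015). For a function class $\mathcal F$, their imbalance is

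$$\mathrm{Imb}=\sup_{f\in\mathcal F}\Big|\frac1n\sum_i(Z_i\hat\gamma_i-1)f(X_i)\Big|.$$

**Proposition 2.** For a constant $C$ depending only on $m$ and $\sup|s|$,

$$0\le E[ZY+(1-Z)g(X)]-\psi_1(m)\le C\,E\int_0^1\{\Phi(s(X,y))-p_0(y)\}^2dy.\tag{5}$$

If (3) holds, $g\in\mathcal F$, and $B\ge1$ bounds $|\tilde Y|$, then with probability at least $1-\alpha$,

$$\mu_1\le\frac1n\sum_iZ_i\{Y_i+(\hat\gamma_i-1)\tilde Y_i\}+\mathrm{Imb}+B\sqrt{2\log\frac2\alpha}\left[\frac1{\sqrt n}+\frac1n\Big\{\sum_iZ_i(\hat\gamma_i-1)^2\Big\}^{1/2}\right].$$

By (5), the sensitivity analysis reduces to an ordinary weighting analysis of $\tilde Y$, and any upper confidence limit valid for that analysis can replace the one displayed. A wrong guess $s$ makes the target conservative, and only to second order. No density or margin condition is needed, even for binary outcomes, where the sharp bound in the marginal sensitivity model has a kink.

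## 5 Numerical examples

Let the outcome be normal given $X$ and $Z=1$. Suppose that each of $K$ confounders changes the odds of treatment by a factor of at most 1.2, so that $a_k=\log1.2$. The table gives upper bounds on $E[Y(1)\mid X,Z=0]-E[Y(1)\mid X,Z=1]$ in standard deviations. The first row is the sharp bound for a single block, $(\Lambda-\Lambda^{-1})\,\varphi\{\Phi^{-1}(\Lambda/(1+\Lambda))\}$.

| | $K=10$ | $K=25$ | $K=50$ |
|---|---|---|---|
| Marginal sensitivity model, $\Lambda=1.2^K$ | 1.3 | 2.6 | 3.9 |
| Theorem 3, outcome association unrestricted | 0.67 | 1.0 | 1.4 |
| Theorem 1, $b_k=0.1$ | 0.18 | 0.43 | 0.81 |

The threshold $\Lambda=5.5$ from the introduction corresponds to 1.26 standard deviations for a normal outcome. Multiplying odds ratios suggests that ten of these confounders could produce such a bias. Theorem 3 shows that at least 42 are needed, however strongly they predict the outcome. This calculation is an illustration and does not reanalyze the mercury data.

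## 6 Discussion

We have shown how the strengths of unmeasured confounders combine, with no model for their joint effect. A study's robustness can be reported as one probit shift, which can then be read either as a hyperbola in $(A,R)$ or as a number of confounders of benchmark strength.

Three limits should be noted. First, for a few strong bounded confounders, Theorem 1 is valid but need not be sharp, and it should be intersected with the bounds of Dorn and Guo (2023). Second, Assumption 2 must hold in every stratum and at every outcome threshold. Third, the sharpness results concern Assumption 2, so the stronger conditions of Proposition 1 may permit smaller bounds.

## References

Bobkov, S. G. (1997). An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space. *Ann. Probab.* 25.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30.

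Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A. and Syrgkanis, V. (2021). Long story short: omitted variable bias in causal machine learning. Preprint.

Cinelli, C. and Hazlett, C. (2020). Making sense of sensitivity: extending omitted variable bias. *JRSS B* 82.

Ding, P. and VanderWeele, T. J. (2016). Sensitivity analysis without assumptions. *Epidemiology* 27.

Dong, J., Durfee, D. and Rogers, R. (2020). Optimal differential privacy composition for exponential mechanisms. *ICML*.

Dong, J., Roth, A. and Su, W. J. (2022). Gaussian differential privacy. *JRSS B* 84.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *JASA* 118.

Dorn, J., Guo, K. and Kallus, N. (2021). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. arXiv:2112.11449.

Fewell, Z., Davey Smith, G. and Sterne, J. A. C. (2007). The impact of residual and unmeasured confounding in epidemiologic studies. *Am. J. Epidemiol.* 166.

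Groenwold, R. H. H. et al. (2016). Sensitivity analysis for the effects of multiple unmeasured confounders. *Ann. Epidemiol.* 26.

Huang, M. and Pimentel, S. D. (2022). Variance-based sensitivity analysis for weighting estimators result in more informative bounds. arXiv:2208.01691.

Imbens, G. W. (2003). Sensitivity to exogeneity assumptions in program evaluation. *Am. Econ. Rev.* 93.

Jin, Y., Ren, Z. and Zhou, Z. (2022). Sensitivity analysis under the $f$-sensitivity models. Preprint.

Kairouz, P., Oh, S. and Viswanath, P. (2015). The composition theorem for differential privacy. *ICML*.

Rosenbaum, P. R. (2002). *Observational Studies*. Springer.

Rosenbaum, P. R. and Rubin, D. B. (1983). Assessing sensitivity to an unobserved binary covariate in an observational study with binary outcome. *JRSS B* 45.

Rosenbaum, P. R. and Silber, J. H. (2009). Amplification of sensitivity analysis in matched observational studies. *JASA* 104.

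Smith, A. and Thakurta, A. (2022). Fully adaptive composition for Gaussian differential privacy. Preprint.

Soriano, D., Ben-Michael, E., Bickel, P., Feller, A. and Pimentel, S. D. (2021). Interpretable sensitivity analysis for balancing weights. arXiv:2102.13218.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *JASA* 101.

Wang, S. S. (2000). A class of distortion operators for pricing financial and insurance risks. *J. Risk Insur.* 67.

Zhang, Y., Xu, W. and Tan, Z. (2025). Enhanced marginal sensitivity model and bounds. Preprint.

Zhang, Y. and Zhao, Q. (2022). $L^\infty$- and $L^2$-sensitivity analysis for causal inference with unmeasured confounding. Preprint.

Zhao, Q., Small, D. S. and Bhattacharya, B. B. (2019). Sensitivity analysis for inverse probability weighting estimators via the percentile bootstrap. *JRSS B* 81.

Zubizarreta, J. R. (2015). Stable weights that balance covariates for estimation with incomplete outcome data. *JASA* 110.

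## Appendix A Proofs

### A.1 Two inequalities on the probit scale

Let $I(p)=\varphi\{\Phi^{-1}(p)\}$, with $I(0)=I(1)=0$. Then $I''=-1/I$ on $(0,1)$, so $I$ is concave and $1/I$ is convex. Using $I$ in a one-variable inequality and then inducting follows Bobkov (1997). The inequality we need runs in the opposite direction to his, and its proof adapts a standard proof of Pinsker's inequality.

**Lemma 1.** Let $\xi\in[0,1]$ have mean $p\in(0,1)$, and put $D=E|\xi-p|/I(p)$.

(a) $E\,I(\xi)\le I(p)(1-D^2/2)$. In particular, $D\le\sqrt2$.

(b) If $\Phi^{-1}(\xi)$ lies in an interval of length $2b$, then $D\le b$.

*Proof.* (a) Apply Taylor's formula, and then Jensen's inequality for the density $2(1-t)$, whose mean is $1/3$:

$$I(p)+I'(p)(\xi-p)-I(\xi)=(\xi-p)^2\int_0^1\frac{(1-t)\,dt}{I\{p+t(\xi-p)\}}\ge\frac{(\xi-p)^2}{2I\{p+(\xi-p)/3\}}.$$

The inequality extends to $\xi\in\{0,1\}$ by continuity. Take expectations, and use Cauchy–Schwarz and then the concavity of $I$:

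$$I(p)-E\,I(\xi)\ge\frac{(E|\xi-p|)^2}{2E\,I\{p+(\xi-p)/3\}}\ge\frac{(E|\xi-p|)^2}{2I(p)}.$$

(b) We may assume that $\xi$ is not constant. Let $h=\Phi^{-1}(p)$, and write the interval as $[h-v,h+u]$ with $u,v>0$ and $u+v=2b$. Put

$$\alpha=\frac{\Phi(h+u)-p}{\varphi(h)}\le\int_0^ue^{-ht}dt,\qquad\beta=\frac{p-\Phi(h-v)}{\varphi(h)}\le\int_0^ve^{ht}dt.$$

By convexity, $E|\xi-p|$ is largest when $\xi$ is supported on the two endpoints. This gives $D\le2/(\alpha^{-1}+\beta^{-1})$. Since $x\coth x\ge1$,

$$\frac1\alpha\ge\frac h2+\frac h2\coth\frac{hu}2\ge\frac h2+\frac1u,\qquad\frac1\beta\ge-\frac h2+\frac h2\coth\frac{hv}2\ge-\frac h2+\frac1v,$$

with $h=0$ read as a limit. Hence $\alpha^{-1}+\beta^{-1}\ge u^{-1}+v^{-1}\ge2/b$. ∎

### A.2 Adding one confounder

**Lemma 2.** Let $W$ have spread at most $a$, with $Ee^W=1$. Let $\xi\in[0,1]$ have mean $p$. If $0<p<1$, suppose that $S=\Phi^{-1}(\xi)$ has spread at most $b$, of the same kind. Let $T$ be the corresponding map in (1). Then for every $m\ge0$,

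$$E[e^WV_m(\xi)]\le V_{T(m)}(p).$$

*Proof.* The claim is trivial for $p\in\{0,1\}$. Otherwise put $s=\Phi^{-1}(p)$.

*Range spread.* For $\lambda\in[0,1]$, let $E_\lambda$ denote expectation under the density $e^{\lambda W}/Ee^{\lambda W}$. Define

$$\xi_\lambda=\Phi(S+\lambda m),\qquad\bar p_\lambda=E_\lambda\xi_\lambda\in(0,1),\qquad H(\lambda)=\Phi^{-1}(\bar p_\lambda).$$

Then $H(0)=s$ and $\Phi\{H(1)\}=E[e^WV_m(\xi)]$. Because $W$ is bounded, we may differentiate under the expectation:

$$H'(\lambda)=\frac{\operatorname{Cov}_\lambda(W,\xi_\lambda)+m\,E_\lambda I(\xi_\lambda)}{I(\bar p_\lambda)}.\tag{6}$$

Let $D=E_\lambda|\xi_\lambda-\bar p_\lambda|/I(\bar p_\lambda)$. Centering $W$ at the midpoint of its interval shows that the covariance is at most $aD\,I(\bar p_\lambda)$. The score $S+\lambda m$ has the same range spread as $S$. Lemma 1, applied under $E_\lambda$, therefore gives $D\le\min(b,\sqrt2)$ and

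$$H'(\lambda)\le aD+m(1-D^2/2)\le T(m).$$

Integrating over $\lambda$ proves the claim.

*Normal spread.* Let $w$ and $\sigma$ be nondecreasing functions such that $w(G)$ and $\sigma(G)$ have the laws of $W$ and $S$. Here $w$ is $a$-Lipschitz. The function $\sigma$ is $b$-Lipschitz if $b<\infty$, and may take infinite values otherwise. The expectation of a product is largest under the comonotone coupling, so

$$E[e^WV_m(\xi)]\le E[e^{w(G)}\Phi\{\sigma(G)+m\}].$$

The ratio of the density $e^{w(u)}\varphi(u)$ to $\varphi(u-a)$ is nonincreasing. The first density is thus stochastically smaller, and the right side is at most $E\,\Phi\{\sigma(G+a)+m\}$.

This last quantity equals $\nu(\mathcal A)$, where $\mathcal A=\{(u,v):v\le\sigma(u)\}$ and $\nu$ is the standard Gaussian measure on $\mathbb R^2$ translated by $(a,-m)$. The centered measure $\nu_0$ gives $\nu_0(\mathcal A)=p$, and $d\nu/d\nu_0$ is proportional to $e^{au-mv}$.

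If $b=\infty$ or $a\le mb$, then $T(m)=\sqrt{a^2+m^2}$. The Neyman–Pearson lemma gives $\nu(\mathcal A)\le\Phi\{s+T(m)\}$.

If instead $a>mb$ with $b$ finite, let $t=s\sqrt{1+b^2}$ and $\mathcal H=\{v\le t+bu\}$. Then

$$\nu_0(\mathcal H)=p,\qquad\nu(\mathcal H)=\Phi\Big(s+\frac{ab+m}{\sqrt{1+b^2}}\Big)=\Phi\{s+T(m)\}.$$

The function $\sigma(u)-t-bu$ is continuous and nonincreasing. It vanishes at some $u_0$, because $\nu_0(\mathcal A)=\nu_0(\mathcal H)$. On $\mathcal A\setminus\mathcal H$ we have $u<u_0$ and $v>t+bu$, so

$$au-mv\le(a-mb)u_0-mt.$$

On $\mathcal H\setminus\mathcal A$ we have $u>u_0$ and $v\le t+bu$, so the reverse inequality holds. These two sets have equal $\nu_0$-measure. Hence $\nu(\mathcal A)\le\nu(\mathcal H)$. ∎

### A.3 Proof of Theorem 1

Fix $y$. Let $E_k$ denote expectation given $(X,U_{1:k-1},Z=1)$, and put $W_k=\operatorname{logit}\pi_{k-1}-\operatorname{logit}\pi_k$. By Bayes' rule, $e^{W_k}$ is the density of the conditional law of $U_k$ among controls with respect to that among the treated. Thus

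$$E_ke^{W_k}=1,\qquad p_{k-1}=E_kp_k,\qquad q_{k-1}=E_k[e^{W_k}q_k].$$

Assumption 1 gives $q_K=p_K$. If $q_k\le V_{m_k}(p_k)$, then Lemma 2 gives

$$q_{k-1}\le E_k[e^{W_k}V_{m_k}(p_k)]\le V_{T_k(m_k)}(p_{k-1}).\tag{7}$$

Backward induction proves the upper bound. The same argument applied to $1-p_k$ and $1-q_k$ proves the lower bound, because $1-V_m(1-p)=V_{-m}(p)$. Right-continuity makes both bounds simultaneous in $y$. ∎

### A.4 Proof of Theorem 2

*Construction.* Keep the observed law of $(X,Z)$. Given $(X,Z)$, draw the confounders independently:

- A smooth $U_k$ is $N(0,1)$ if $Z=1$ and $N(a_k,1)$ if $Z=0$.
- A bounded $U_k\in\{-1,1\}$ equals $1$ with probability $1/(1+e^{a_k})$ if $Z=1$, and $e^{a_k}/(1+e^{a_k})$ if $Z=0$.

Then $W_k=a_kU_k-a_k^2/2$ in the first case and $W_k=a_kU_k$ in the second. The treatment conditions therefore hold in both arms, and $|W_k|=a_k$ for bounded confounders.

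Let $c_k$ be the maximizer in (1) at $m=m_k$, so that $c_k\le b_k$ and $m_kc_k\le a_k$. Starting from the observed score $S_0(y)=\Phi^{-1}(p_0(y))$, define

$$S_k(y)=h_k\{S_{k-1}(y)\}+c_kU_k.$$

Here $h_k(s)$ is the unique solution $h$ of $E[\Phi(h+c_kU_k)\mid Z=1]=\Phi(s)$. It is a continuous increasing bijection of $[-\infty,\infty]$, so $\Phi\{S_K(\cdot)\}$ is a survival function. Draw $Y(1)$ from it, independently of $Z$ given $(X,U_{1:K})$.

By the definition of $h_k$, we have $p_k=\Phi(S_k)$ for every $k$. In particular, the observed law of $Y$ among the treated is reproduced, and the conditional spread of $S_k$ is $c_k\le b_k$.

*One step.* Write $a=a_k$, $c=c_k$, $r=m_k$, $s=S_{k-1}(y)$ and $h=h_k(s)$. We compare

$$J=E[\Phi(h+cU_k+r)\mid X,U_{1:k-1},Z=0]$$

with $\Phi(s+m_{k-1})$. They are equal if $s$ is infinite. They are also equal if $U_k$ is smooth, since then $h=s\sqrt{1+c^2}$. For bounded $U_k$ we claim that

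$$|J-\Phi(s+m_{k-1})|\le C_M(a+c)(ac+rc^2).\tag{8}$$

To prove this, use (6) with $W=aU_k$, $S=h+cU_k$ and shift $r$. Recall that $a\le1$, $c\le\sqrt2$ and $r\le M$. Until (8) is proved, $O(x)$ denotes a quantity bounded by $Ce^{C|s|}x$, with $C$ depending only on $M$.

Under $E_\lambda$, the probability $w$ that $U_k=1$ satisfies $w(1-w)=\frac14+O(a)$. The point $z=H(\lambda)$ lies in the interval with endpoints $h+\lambda r\pm c$, and $|z-s|\le2c+r$. For every $t$ in that interval, $\varphi(t)/\varphi(z)$ and its reciprocal are $1+O(c)$. The difference between the two values of $\xi_\lambda$ is therefore $\Delta=2c\,\varphi(z)\{1+O(c)\}$, and

$$\operatorname{Cov}_\lambda(W,\xi_\lambda)=2aw(1-w)\Delta=ac\,\varphi(z)\{1+O(a+c)\}.$$

Taylor's formula with $I''=-1/I$ gives

$$I(\bar p_\lambda)-E_\lambda I(\xi_\lambda)=\frac{w(1-w)\Delta^2}{2\varphi(z)}\{1+O(c)\}=\frac{c^2}2\varphi(z)\{1+O(a+c)\}.$$

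Substitute these into (6) and integrate. Since $m_{k-1}=ac+r(1-c^2/2)$,

$$H(1)=s+m_{k-1}+O\{(a+c)(ac+rc^2)\}.$$

Both $H(1)$ and $s+m_{k-1}$ lie within a constant of $s$. Applying $\Phi$ thus multiplies the error by at most $Ce^{C|s|}\varphi(s)$. As $e^{C|s|}\varphi(s)$ is bounded for every fixed $C$, this proves (8).

*Summing the errors.* The quantities $E[\Phi(S_k+m_k)\mid X,Z=0]$ equal $V_m(p_0)$ at $k=0$ and $q_0$ at $k=K$. Only bounded confounders change them, so there is no error if $\eta=0$. Suppose that $\eta>0$.

Put $d_k=m_{k-1}-m_k\ge0$. For bounded $U_k$, the inequality $m_kc_k\le a_k$ gives $d_k\ge a_kc_k/2$. So the right side of (8) is at most $4C_M(\eta+c_k)d_k$. Also $m_{k-1}\le m_k+\sqrt2\,\eta$, whence

$$c_k(\eta+m_{k-1})\le a_k+\sqrt2(1+\sqrt2)\eta\le5\eta.$$

The total error is therefore at most a constant times

$$\eta\sum_kd_k+5\eta\sum_k\frac{m_{k-1}-m_k}{\eta+m_{k-1}}\le\eta M+5\eta\log(1+M/\eta).$$

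This has the stated order, and the sign of the error follows from Theorem 1.

*The other arm.* Replacing smooth $U_k$ by $a_k-U_k$ and bounded $U_k$ by $-U_k$ exchanges the laws of the confounders in the two arms. Apply the same construction to $-Y(0)$, using these reflected confounders and exchanging the arms. Draw $Y(0)$ independently of $(Y(1),Z)$ given $(X,U_{1:K})$. This reproduces the observed law among controls and attains the lower bound for $Y(0)$ to the same accuracy. Replacing $Y$ by $-Y$ throughout gives the opposite bounds. ∎

### A.5 Proof of Theorem 3

We track the unspent strength, as in adaptive privacy composition (Smith and Thakurta, 2022). Put

$$A_k=\Big(A^2-\sum_{j\le k}a_j^2\Big)^{1/2},\qquad\tilde A_k=A_k+\frac\eta2,\qquad1-R_k^2=\frac{1-R^2}{\prod_{j\le k}(1-\rho_j^2)},$$

with $R_k\equiv1$ if $R=1$. Then $0\le R_k\le R_{k-1}\le1$.

Now let $m_k=\tilde A_kR_k$. This is a function of $(X,U_{1:k-1})$, so it is constant under $E_k$ and step (7) remains valid. The induction starts because $m_K\ge0$. It remains to show that $T_k(m_k)\le m_{k-1}$.

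*Smooth $U_k$.* For $c\le b_k$, Cauchy–Schwarz and the triangle inequality give

$$\frac{a_kc+\tilde A_kR_k}{\sqrt{1+c^2}}\le\sqrt{a_k^2+\tilde A_k^2}\,\sqrt{1-\frac{1-R_k^2}{1+c^2}}\le\tilde A_{k-1}R_{k-1}.$$

*Bounded $U_k$.* If $a_k=0$ or $b_k=0$, then $T_k(m_k)=m_k\le m_{k-1}$. Otherwise $\tilde A_k>0$ and $R_{k-1}>0$. Since $a_k\le\eta$,

$$\tilde A_{k-1}-\tilde A_k=\frac{a_k^2}{A_{k-1}+A_k}\ge\frac{a_k^2}{2\tilde A_k}.$$

By the inequality of arithmetic and geometric means,

$$a_kc\le\frac{a_k^2R_{k-1}}{2\tilde A_k}+\frac{\tilde A_kc^2}{2R_{k-1}}.$$

It thus suffices to show that $R_k(1-c^2/2)+c^2/(2R_{k-1})\le R_{k-1}$ for $c\le b_k$. This is equivalent to

$$c^2(1-R_kR_{k-1})\le2R_{k-1}(R_{k-1}-R_k).$$

Both sides vanish if $R=1$. If $R<1$, then $b_k=\rho_k$. The left side is then at most $b_k^2(1-R_k^2)=R_{k-1}^2-R_k^2$, which is at most the right side.

*Attainment.* For one smooth confounder with $a_1=A$ and $b_1=R/\sqrt{1-R^2}$, recursion (2) gives $m=AR$, and Theorem 2 applies with no error.

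For binary confounders and $0<R<1$, choose a common $b$ with $(1-b^2)^K=1-R^2$. Put $w_k=(1-b^2/2)^{k-1}$ and $a_k=Aw_k/\|w\|_2$. Taking $c=b$ at every step of (2) gives

$$m\ge\sum_ka_kb\,w_k=A\left\{\frac{1-(1-b^2/2)^{2K}}{1-b^2/4}\right\}^{1/2}\longrightarrow AR\quad\text{as }K\to\infty.$$

Meanwhile $\eta=A/\|w\|_2\to0$. Theorem 2 and the upper bound just proved complete the argument. The case $R=0$ is trivial. ∎

### A.6 Proofs of the propositions

*Proposition 1.* Given $(X,U_{1:k},Z=1)$, the odds $(1-\pi_k)/\pi_k$ and the probability $p_k(y)$ are the expectations of $(1-\pi_K)/\pi_K$ and $p_K(y)$. By independence, the law of the remaining confounders does not depend on $u_k$.

A bound on the ratio of the odds at two values $u_k,u_k'$ is preserved by this averaging. So is a bound $p_K(y;u_k)\le V_t\{p_K(y;u_k')\}$ with $t\ge0$, by Jensen's inequality for the concave function $V_t$. Thus $\operatorname{logit}\pi_k$ and $\Phi^{-1}(p_k(y))$ inherit the stated range or Lipschitz bounds in $u_k$. This settles the bounded case.

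For the smooth case, the Gaussian isoperimetric inequality (Borell, 1975) implies that an $a$-Lipschitz function $f$ of a standard normal vector satisfies

$$P(f\le t+ar)\ge V_r\{P(f\le t)\}\quad\text{for all }t\text{ and all }r\ge0.$$

Hence the quantile of $f$ at level $\Phi(u)$ is $a$-Lipschitz in $u$, so $f$ has normal spread at most $a$. ∎

*Proposition 2.* The slope of $V_m$ at $\Phi(s)$ is $e^{-ms-m^2/2}$. So $g(X)$ is the integral over $y$ of the tangent line to $V_m$ at $\Phi(s)$, evaluated at $p_0(y)$. Concavity gives the first inequality in (5).

For the second, let $\epsilon=\Phi(-\sup|s|)$. If $p_0(y)\in[\epsilon/2,1-\epsilon/2]$, use the boundedness of $V_m''$ on that interval. Otherwise $|p_0(y)-\Phi(s)|\ge\epsilon/2$, and the gap between the tangent and $V_m$ is bounded.

Finally, the weighted average in the confidence limit equals

$$\frac1n\sum_i\{Z_iY_i+(1-Z_i)g(X_i)\}+\frac1n\sum_i(Z_i\hat\gamma_i-1)g(X_i)+\frac1n\sum_iZ_i(\hat\gamma_i-1)\{\tilde Y_i-g(X_i)\}.$$

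The first term has mean at least $\psi_1(m)\ge\mu_1$, and the second is at least $-\mathrm{Imb}$. Apply Hoeffding's inequality at level $\alpha/2$ to the first term. Apply it at the same level to the third term, conditionally on all covariates and treatments. ∎
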